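\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Av}{\operatorname{Av}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\In}{\operatorname{In}}
\newcommand{\Out}{\operatorname{Out}}

\begin{document}

\title[Inversions in $1342$-avoiding permutations]{Inversions in $1342$-avoiding permutations and $231$-avoiding rook placements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Permutations avoiding the pattern $1342$ were counted by B\'ona in 1997. We determine the distribution of the inversion number on this class, and the number of its even elements. To do so, we encode the $231$-avoiding full rook placements of a Ferrers board by labelings of a rooted forest, in such a way that inversions are counted, up to a shift, by the sum of the labels. This yields a $q$-difference equation which computes the inversion polynomials in polynomial time. We solve it at $q=-1$, and obtain an algebraic generating function for even $1342$-avoiding permutations. The encoding also shows that the inversion polynomial of a board depends only on the isomorphism class of its forest, which strengthens a theorem of Chan and gives a bijective proof of it.
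\end{abstract}

\maketitle

\section*{Introduction}

Let $\Av_n(\pi)$ be the set of permutations of length $n$ avoiding a pattern $\pi$, and let
$$I_n(\pi;q)=\sum_{w\in\Av_n(\pi)}q^{\inv(w)}$$
be its \emph{inversion polynomial}. These polynomials are well understood when $\pi$ has length three. Simion and Schmidt~\cite{SS} evaluated them at $q=-1$, which amounts to counting the even elements of $\Av_n(\pi)$. For general $q$, the pattern $321$ was treated by Barcucci \emph{et al.}~\cite{BDPP} and Cheng \emph{et al.}~\cite{CEKS}, while $312$ leads to the Carlitz--Riordan $q$-Catalan numbers~\cite{BK,DDJSS}.

Much less is known in length four. Baxter~\cite{Bax} gave an algorithm for the patterns which have a finite enumeration scheme, and Johansson and Nakamura~\cite{JN} gave one for $1324$. Baxter and Jaggard~\cite{BJ} tabulated the numbers of even avoiders for $n\leq 10$. For the pattern $1342$, B\'ona~\cite{Bona} proved that
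\begin{equation}\label{eq:bona}
\sum_{n\geq0}|\Av_n(1342)|\,z^n=\frac{32z}{1+20z-8z^2-(1-8z)^{3/2}},
\end{equation}
and other proofs were given in~\cite{BE,BV}. None of these proofs keeps track of inversions. As far as we know, neither a functional equation nor a polynomial-time algorithm has been found for $I_n(1342;q)$, and no formula is known even at $q=-1$.

\medskip

We solve both problems here, by working with full rook placements on an arbitrary Ferrers board. The border of the board is a Dyck path, and so defines a rooted forest. We will show that the $231$-avoiding placements correspond to the labelings of this forest by nonnegative integers in which roots have label $0$, and each label exceeds the sum of the labels of its children by at most one. Up to a constant, the inversion number is the sum of the labels (Theorem~\ref{thm:main}).

Our first application is an equation for the inversion polynomials. Let $G(z,u)$ be the unique power series in $z$, with coefficients in $\mathbb{Z}[q,u]$, such that
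\begin{equation}\label{eq:G}
G(z,u)=1+z\,G(z,u)\left(\frac{u^2\,G(qz,u/q)-G(qz,1/q)}{u-1}-u\right).
\end{equation}
We will prove in Theorem~\ref{thm:inv} that
$$\sum_{n\geq0}q^{\binom n2}I_n(1342;1/q)\,z^n=G(z,0).$$

Our second application is the count of even permutations. Equation~\eqref{eq:G} can be solved at $q=-1$, and Theorem~\ref{thm:sign} gives an explicit algebraic generating function for the difference $s_n$ between the numbers of even and odd elements of $\Av_n(1342)$. It shows in particular that $s_{2m}=s_{2m+1}$ for all $m$. The first values are the following.
$$\begin{array}{c||c|c|c|c|c|c|c}
m&0&1&2&3&4&5&6\\ \hline
s_{2m}=s_{2m+1}&1&0&-1&2&-1&-10&47
\end{array}$$
By symmetry, these two results cover eight of the ten patterns in the Wilf class of $1342$. Our method does not apply to the other two, $2413$ and $3142$.

A third application concerns the boards themselves. Stankova and West~\cite{SW} proved that every board has as many $231$-avoiding as $312$-avoiding placements, and bijections are due to Jel\'{\i}nek~\cite{Jel} and to Bloom and Saracino~\cite{BS}. Chan~\cite{Chan} proved that inversions are equidistributed on these two sets, and thereby disproved a conjecture of~\cite{DDJSS} and proved one of~\cite{BJ}. In our language, Chan's theorem says that the inversion polynomial is unchanged when the forest is reflected. We will see that it is unchanged under \emph{any} reordering of subtrees. We also obtain an explicit inversion-preserving bijection between the two sets, which to our knowledge is the first one.

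\medskip

Section~\ref{sec:prelim} sets up the notation for boards and forests, and the encoding is constructed in Section~\ref{sec:encoding}. Section~\ref{sec:inv} contains the enumeration by inversions, first for boards and then for permutations. Even permutations are counted in Section~\ref{sec:sign}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Permutations, boards and forests}\label{sec:prelim}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Patterns and inversions}\label{subsec:patterns}

An \emph{occurrence} of $\pi\in S_k$ in $w\in S_n$ is a sequence $i_1<\dots<i_k$ such that $w(i_1)\cdots w(i_k)$ is order isomorphic to $\pi$. If there is none, then $w$ \emph{avoids} $\pi$. An \emph{inversion} of $w$ is a pair $i<j$ with $w(i)>w(j)$, and $\inv(w)$ is the number of inversions.

Taking the inverse or the reverse-complement of $w$ preserves $\inv(w)$, while reversing $w$ changes it into $\binom n2-\inv(w)$. Hence the patterns $1342$, $1423$, $2314$ and $3124$ all have inversion polynomial $I_n(1342;q)$. Their reverses $2431$, $3241$, $4132$ and $4213$ all have inversion polynomial $q^{\binom n2}I_n(1342;1/q)$. It will be convenient to work with $2314$.

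\subsection{Boards and transversals}

A \emph{board} of size $n$ is a sequence $\lambda=(\lambda_1\geq\dots\geq\lambda_n)$ of integers with $n+1-i\leq\lambda_i\leq n$. We identify it with the set of cells $(i,r)$ such that $1\leq r\leq\lambda_i$. Columns $i$ are numbered from left to right and rows $r$ from bottom to top. The number of cells is denoted by $|\lambda|$.

A \emph{transversal} of $\lambda$, or full rook placement, is a permutation $w\in S_n$ with $w(i)\leq\lambda_i$ for all $i$. Its \emph{rooks} are the cells $(i,w(i))$. An occurrence $i_1<\dots<i_k$ of $\pi$ in $w$ \emph{lies in} $\lambda$ if $\max_jw(i_j)\leq\lambda_{i_k}$, that is, if the smallest rectangle containing its rooks is contained in $\lambda$. We write $\Av_\lambda(\pi)$ for the set of transversals having no occurrence of $\pi$ lying in $\lambda$, and we set
$$I_\lambda(\pi;q)=\sum_{w\in\Av_\lambda(\pi)}q^{\inv(w)}.$$

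\subsection{The forest of a board}

Follow the upper right border of $\lambda$ from its top left to its bottom right corner, and write $U$ for an east step and $D$ for a south step. In this \emph{border word}, each column has its own letter $U$ and each row has its own letter $D$. The cell $(i,r)$ belongs to $\lambda$ exactly when the letter of column $i$ precedes the letter of row $r$. The inequalities $\lambda_i\geq n+1-i$ say that the border word is a Dyck word.

Match the letters $U$ and $D$ as opening and closing parentheses. Ordered by nesting, the matched pairs are the vertices of a plane forest $T_\lambda$, whose roots are the outermost pairs. The map $\lambda\mapsto T_\lambda$ is a bijection from boards of size $n$ to plane forests with $n$ vertices.

We identify a vertex with its letter $D$, and write $d<e$ if $d$ precedes $e$ in the border word. Every vertex counts as an ancestor and as a descendant of itself. The \emph{height} $h(v)$ is the number of ancestors of $v$. It is also the number of letters $U$ minus the number of letters $D$ preceding $v$. The following facts are immediate.
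\begin{enumerate}
\item[(F1)] The descendants of $v$ form an interval for the order $<$, and its largest element is $v$.
\item[(F2)] A vertex $v$ has exactly one ancestor of each height $1,\dots,h(v)$. Among these ancestors, a smaller height means a later position in the order $<$.
\end{enumerate}

\subsection{Transversals as ancestor maps}

As in~\cite{Jel}, we read a transversal $w$ along the border word. Column $i$ is \emph{opened} by its letter $U$, and \emph{closed} by the letter $D$ of row $w(i)$. It is \emph{open at} a vertex $v$ if it is opened before $v$, and closed by $v$ or later. Exactly $h(v)$ columns are open at $v$. Let $p(v)$ be the rank among them, from the left, of the column closed by $v$, and let $t(v)$ be the ancestor of $v$ of height $p(v)$.

An \emph{ancestor map} of a forest is a map sending each vertex to one of its ancestors.

\begin{lemma}\label{lem:code}
The map $w\mapsto t$ is a bijection from the transversals of $\lambda$ to the ancestor maps of $T_\lambda$. Moreover,
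\begin{align}
\inv(w)&=n^2-|\lambda|+\sum_v\bigl(h(v)-p(v)\bigr),\label{eq:invcode}\\
n^2-|\lambda|&=\binom n2-\sum_v\bigl(h(v)-1\bigr).\label{eq:size}
\end{align}
\end{lemma}

\begin{proof}
A transversal is built by letting each vertex $v$ in turn close any one of the $h(v)$ columns open at $v$. By (F2), this gives the bijection.

Let $i<j$ be an inversion of $w$, and let $v$ close column $i$. Since $w(j)<w(i)$, column $j$ is open at $v$ if and only if $w(i)\leq\lambda_j$. Conversely, every column open at $v$ to the right of $i$ forms an inversion with $i$. So there are $\sum_v(h(v)-p(v))$ inversions with $w(i)\leq\lambda_j$. Now fix $j$. The $n-\lambda_j$ rows above $\lambda_j$ all have their rooks to the left of column $j$, so there are $n-\lambda_j$ inversions $i<j$ with $w(i)>\lambda_j$. Summing over $j$ gives~\eqref{eq:invcode}.

Finally, the row of the $k$th vertex $v$ has $h(v)+k-1$ cells. Thus $|\lambda|=\sum_vh(v)+\binom n2$, which is equivalent to~\eqref{eq:size}.
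\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Encoding $231$-avoiding transversals by flows}\label{sec:encoding}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Noncrossing ancestor maps}

\begin{definition}
A \emph{crossing} of an ancestor map $t$ is a pair of vertices $(d,e)$ with $d<e\leq t(d)<t(e)$. The map $t$ is \emph{noncrossing} if it has no crossing.
\end{definition}

If $d<e\leq t(d)$, then $t(d)$ is an ancestor of $e$ by (F1), and so is $t(e)$. By (F2), the crossings are therefore the pairs $(d,e)$ such that
\begin{equation}\label{eq:crossing}
d<e\leq t(d)\quad\text{and}\quad p(e)<p(d).
\end{equation}

\begin{proposition}\label{prop:noncrossing}
A transversal $w$ belongs to $\Av_\lambda(231)$ if and only if its ancestor map is noncrossing.
\end{proposition}

\begin{proof}
Columns $x<y<z$ form an occurrence of $231$ lying in $\lambda$ if and only if all three are open at the vertex closing $y$, and $x$ is closed before $z$.

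Assume that $t$ is noncrossing and that $x<y<z$ is such an occurrence. Let $d$ be the vertex closing $y$, and let $L$ be the set of the $p(d)-1$ columns open at $d$ to the left of $y$, so that $x\in L$. Every vertex $e$ with $d<e\leq t(d)$ satisfies $p(e)\geq p(d)$, and new columns are always opened on the right. Hence the columns of $L$ remain the leftmost open columns, and none of them is closed, up to and including $t(d)$. Just after $t(d)$ only $h(t(d))-1=|L|$ columns remain open, so these are the columns of $L$. Therefore $z$ is closed before $x$, a contradiction.

Conversely, assume that $t$ has a crossing, and choose one, $(d,e)$, with as few vertices as possible between $d$ and $e$. Let $d<f<e$. Since $(d,f)$ is not a crossing, we have $p(f)\geq p(d)$. If $p(f)=p(d)$, then $t(f)=t(d)$, because $t(d)$ is an ancestor of $f$. Then $(f,e)$ satisfies~\eqref{eq:crossing}, against the choice of $(d,e)$. Thus $p(f)>p(d)$ whenever $d<f<e$.

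Let $y$ be the column closed by $d$, and define $L$ as above. As $t(d)\neq d$, we have $p(d)<h(d)$, so we may let $z$ be the first column open at $d$ to the right of $y$. Just after $d$, the $p(d)$ leftmost open columns are those of $L\cup\{z\}$, and no vertex between $d$ and $e$ closes any of them. Since $p(e)<p(d)$, the vertex $e$ closes some $x\in L$. Then $x<y<z$ is an occurrence of $231$ lying in $\lambda$.
\end{proof}

\subsection{Flows}

\begin{definition}
A labeling $\varphi$ of the vertices of a rooted forest by integers is \emph{admissible} if
$$0\leq\varphi(v)\leq1+\sum_{c\text{ child of }v}\varphi(c)\qquad\text{for every vertex }v.$$
A \emph{flow} is an admissible labeling which vanishes at the roots. We set $|\varphi|=\sum_v\varphi(v)$.
\end{definition}

Given an ancestor map $t$, imagine that every vertex $d$ sends a token up the forest to $t(d)$. Let $\In(v)$ be the set of descendants $d$ of $v$ such that $t(d)$ is an ancestor of $v$. Let $\Out(v)\subseteq\In(v)$ consist of those with $t(d)\neq v$. We define
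$$\varphi_t(v)=|\Out(v)|,$$
which is the number of tokens passing from $v$ to its parent.

\begin{proposition}\label{prop:flows}
The map $t\mapsto\varphi_t$ is a bijection from the noncrossing ancestor maps of $T_\lambda$ to the flows on $T_\lambda$. It satisfies $|\varphi_t|=\sum_v(h(v)-p(v))$.
\end{proposition}

\begin{proof}
We have
\begin{equation}\label{eq:inout}
\In(v)=\{v\}\sqcup\bigsqcup_{c\text{ child of }v}\Out(c),
\end{equation}
and $\Out(v)$ is empty if $v$ is a root. Conversely, let us choose subsets $\Out(v)\subseteq\In(v)$ from the leaves upwards, where $\In(v)$ is defined by~\eqref{eq:inout} and the empty set is chosen at the roots. These subsets come from a unique ancestor map: $t(d)$ is the only vertex $v$ with $d\in\In(v)\setminus\Out(v)$.

We claim that $t$ is noncrossing if and only if each $\Out(v)$ is an initial segment of $\In(v)$ for the order $<$. Suppose that $d<e$ are in $\In(v)$, with $d\notin\Out(v)$ and $e\in\Out(v)$. Then $d<e\leq v=t(d)<t(e)$, so $(d,e)$ is a crossing. Conversely, let $(d,e)$ be a crossing and set $v=t(d)$. By (F1), $e$ is a descendant of $v$, and by (F2), $t(e)$ is an ancestor of $v$ other than $v$. Hence $e\in\Out(v)$, whereas $d\in\In(v)\setminus\Out(v)$. This proves the claim.

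An initial segment of $\In(v)$ is determined by its size. By~\eqref{eq:inout}, this size can be any integer from $0$ to $1+\sum_c\varphi_t(c)$, the sum being over the children of $v$. This gives the bijection. Finally, a vertex $d$ belongs to $h(d)-p(d)$ of the sets $\Out(v)$, whence the value of $|\varphi_t|$.
\end{proof}

We can now state the result on which the rest of the paper relies.

\begin{theorem}\label{thm:main}
Let $\lambda$ be a board of size $n$, and let $\pi$ be $231$ or $312$. There is an explicit bijection $w\mapsto\varphi$ from $\Av_\lambda(\pi)$ to the set of flows on $T_\lambda$, such that
$$\inv(w)=n^2-|\lambda|+|\varphi|.$$
\end{theorem}

\begin{proof}
For $\pi=231$, combine Lemma~\ref{lem:code} with Propositions~\ref{prop:noncrossing} and~\ref{prop:flows}.

For $\pi=312$, let $\lambda'$ be the transposed board. The map $w\mapsto w^{-1}$ is a bijection from $\Av_\lambda(312)$ to $\Av_{\lambda'}(231)$ which preserves $\inv$, and $|\lambda'|=|\lambda|$. The border word of $\lambda'$ is obtained by reading that of $\lambda$ backwards and exchanging $U$ and $D$. This preserves matched pairs and their nesting, so $T_{\lambda'}$ is the mirror image of $T_\lambda$. The definition of a flow does not involve the order of the subtrees. Hence flows on $T_{\lambda'}$ are the same as flows on $T_\lambda$, and we conclude by the first case.
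\end{proof}

\begin{corollary}\label{cor:invariance}
Let $\lambda$ and $\mu$ be boards whose forests are isomorphic as unordered rooted forests. Then there are inversion-preserving bijections between the four sets $\Av_\lambda(231)$, $\Av_\lambda(312)$, $\Av_\mu(231)$ and $\Av_\mu(312)$.
\end{corollary}

\begin{proof}
An isomorphism identifies the flows on the two forests, and $|\lambda|=|\mu|$ by~\eqref{eq:size}. Now apply Theorem~\ref{thm:main}.
\end{proof}

For $\mu=\lambda$, this is a bijective form of Chan's theorem~\cite{Chan}. The corollary also applies, for instance, to $(6,6,6,5,4,4)$ and $(6,6,6,5,5,3)$, which are not transposes of each other.

\begin{example}\label{ex:board}
The board $\lambda=(5,5,5,4,4)$ has border word $UUUDUUDDDD$. Its vertices $v_1<\dots<v_5$ have heights $3,4,3,2,1$. The root $v_5$ has the single child $v_4$, the children of $v_4$ are $v_1$ and $v_3$, and $v_2$ is the child of $v_3$. The transversal $w=51324$ avoids $231$, and gives
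$$p=(1,4,2,2,1),\qquad t=(v_5,v_2,v_4,v_4,v_5),\qquad\varphi=(1,0,1,1,0).$$
The element of $\Av_\lambda(312)$ with the same flow is $25314$. Both permutations have $25-23+3=5$ inversions.
\end{example}

\begin{remark}
On a square board the forest is a path, and flows are the area sequences of Dyck paths. In this case Theorem~\ref{thm:main} is an area-to-inversions correspondence of the kind found by Bandlow and Killpatrick~\cite{BK}. For general boards, the closest earlier encoding is that of Bloom and Saracino~\cite{BS}, who label the border by lengths of increasing subsequences. The resulting bijection does not preserve inversions: on a square board, it exchanges the increasing and the decreasing permutation.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Enumeration with respect to inversions}\label{sec:inv}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For an admissible labeling $\varphi$, we denote by $\rho(\varphi)$ the sum of the labels of the roots.

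\subsection{Boards}

For a rooted forest $T$, set
$$P_T(u)=\sum_{\varphi\text{ admissible}}u^{\rho(\varphi)}\,q^{|\varphi|-\rho(\varphi)}.$$
Let $T^+$ be the tree obtained by attaching all the roots of $T$ to a new root.

\begin{proposition}\label{prop:boards}
For every board $\lambda$ of size $n$, we have
$$I_\lambda(231;q)=I_\lambda(312;q)=q^{n^2-|\lambda|}\,P_{T_\lambda}(0).$$
The polynomials $P_T$ are determined by $P_\emptyset=1$, $P_{T\sqcup T'}=P_TP_{T'}$ and
$$P_{T^+}(u)=\frac{u^2P_T(qu)-P_T(q)}{u-1}.$$
\end{proposition}

\begin{proof}
Flows are the admissible labelings with $\rho(\varphi)=0$, so the first formula follows from Theorem~\ref{thm:main}. Multiplicativity is clear. An admissible labeling of $T$ with $\rho(\varphi)=j$ extends to $T^+$ by giving the new root any label in $\{0,\dots,j+1\}$. This replaces the factor $u^j$ by $q^j(u^{j+2}-1)/(u-1)$.
\end{proof}

For the board of Example~\ref{ex:board}, we find
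$$I_\lambda(231;q)=q^2\,(1+4q+6q^2+7q^3+6q^4+4q^5+3q^6+q^7+q^8).$$

\subsection{Permutations avoiding $1342$}

A \emph{$\beta$-forest} is a plane forest with an admissible labeling which vanishes at the leaves. Up to the convention for the root, its trees are the $\beta(0,1)$-trees of Cori, Jacquard and Schaeffer~\cite{CJS}, which already appear in B\'ona's proof of~\eqref{eq:bona}. Let $\delta(v)$ be the number of descendants of $v$ other than $v$. By induction, $\varphi(v)\leq\delta(v)$ in any $\beta$-forest.

We pass from permutations to boards as in~\cite{BE,BV}, by placing a permutation on the smallest board which contains it.

\begin{proposition}\label{prop:beta}
There is a bijection from $\Av_n(2314)$ to the set of $\beta$-forests with $n$ vertices and root labels $0$, such that
$$\binom n2-\inv(w)=\sum_v\bigl(\delta(v)-\varphi(v)\bigr).$$
\end{proposition}

\begin{proof}
For $w\in S_n$, let $\lambda(w)$ be the board defined by $\lambda(w)_i=\max_{j\geq i}w(j)$. An occurrence $x<y<z$ of $231$ lies in $\lambda(w)$ if and only if $w(j)\geq w(y)$ for some $j\geq z$. Such an index necessarily satisfies $j>z$ and $w(j)>w(y)$. Hence $w$ avoids $2314$ if and only if $w\in\Av_{\lambda(w)}(231)$.

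Now fix a board $\lambda$ and $w\in\Av_\lambda(231)$, with flow $\varphi$. We have $\lambda(w)=\lambda$ if and only if every outer corner of $\lambda$ is a rook. The outer corners correspond to the factors $UD$ of the border word, that is, to the leaves of $T_\lambda$. The corner of a leaf $v$ is a rook if and only if $v$ closes the rightmost open column. This means that $t(v)=v$, or equivalently that $\varphi(v)=0$. Letting $\lambda$ vary, we obtain the bijection.

By Theorem~\ref{thm:main} and~\eqref{eq:size}, we have $\binom n2-\inv(w)=\sum_v(h(v)-1)-|\varphi|$. It remains to note that $\sum_v(h(v)-1)$ and $\sum_v\delta(v)$ both count the pairs formed by a vertex and one of its other ancestors.
\end{proof}

\begin{theorem}\label{thm:inv}
Equation~\eqref{eq:G} has a unique solution $G\in\mathbb{Z}[q,u][[z]]$, and
$$\sum_{n\geq0}q^{\binom n2}I_n(1342;1/q)\,z^n=\sum_{n\geq0}I_n(2431;q)\,z^n=G(z,0).$$
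The polynomial $I_n(1342;q)$ can be computed in time polynomial in $n$.
\end{theorem}

\begin{proof}
Give a $\beta$-forest with $m$ vertices the weight
$$z^m\,u^{\rho(\varphi)}\,q^{\omega},\qquad\text{where }\ \omega=\sum_v\delta(v)-|\varphi|+\rho(\varphi)\geq0.$$
Let $G$ be the sum of the weights of all $\beta$-forests, and let $H$ be the same sum restricted to trees. The weight is multiplicative, so $G=1+HG$.

Consider a nonempty $\beta$-forest with $m$ vertices and $\rho(\varphi)=j$. A new root placed above it may receive any label in $\{0,\dots,j+1\}$, and $\omega$ increases by $m-j$. Hence the factor $z^mu^j$ is replaced by
$$z\,(qz)^m\,q^{-j}\,\frac{u^{j+2}-1}{u-1}.$$
For the empty forest this expression equals $z(1+u)$. But the new root is then a leaf and must have label $0$, so $zu$ has to be subtracted. We obtain
$$H=z\left(\frac{u^2G(qz,u/q)-G(qz,1/q)}{u-1}-u\right),$$
which proves~\eqref{eq:G}. Setting $u=0$ selects the forests with root labels $0$. The value of $G(z,0)$ now follows from Proposition~\ref{prop:beta} and Section~\ref{subsec:patterns}.

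Equation~\eqref{eq:G} expresses the coefficient of $z^n$ in $G$ in terms of the previous ones, which gives uniqueness. This coefficient has degree at most $n$ in $u$ and at most $\binom n2$ in $q$. Its own coefficients have $O(n\log n)$ digits, since there are at most $4^nn^n$ $\beta$-forests with $n$ vertices. The recursion therefore runs in polynomial time.
\end{proof}

For example, the coefficient of $z^5$ in $G(z,0)$ is
$$1+4q+9q^2+15q^3+18q^4+18q^5+15q^6+11q^7+7q^8+4q^9+q^{10}.$$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Enumeration with respect to the sign}\label{sec:sign}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Recall that $s_n=I_n(1342;-1)$. In this section $t$ and $v$ denote indeterminates. Consider the system
\begin{align}
W\,\bigl(1+t+2tC-3tW+2t^2W^2\bigr)&=1,\label{eq:E1}\\
(1-t)\,W\,C^2&=(1-tW)\,(1+tW^2)^2.\label{eq:E2}
\end{align}
At $t=0$ it reduces to $W=1$ and $WC^2=1$, whose Jacobian at $W=C=1$ is nonzero. It therefore has a unique solution in power series $W(t),C(t)$ with constant term $1$, and these series are algebraic. They begin with
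\begin{align*}
W&=1-4t^2-16t^3-24t^4+108t^5+900t^6+\cdots,\\
C&=1+t+2t^2+4t^3+6t^4-40t^6+\cdots.
\end{align*}

\begin{theorem}\label{thm:sign}
We have
$$\sum_{n\geq0}s_n\,z^n=\frac{1+z}{(1+z^2)\,C(-z^2)}.$$
In particular, $s_{2m}=s_{2m+1}$ for all $m\geq0$.
\end{theorem}

\begin{proof}
Let $A(z,u)$ be the specialization of $G$ at $q=-1$, and set
$$\widetilde A=A(-z,-u),\qquad X=A\widetilde A,\qquad a=A(-z,-1),\qquad b=A(z,-1).$$
The substitution $(z,u)\mapsto(-z,-u)$ exchanges $A$ with $\widetilde A$ and $a$ with $b$, and fixes $X$. Equation~\eqref{eq:G} and its image under this substitution can be written as
\begin{align}
u-1+zu^2X&=\bigl((u-1)(1+zu)+za\bigr)\,A,\label{eq:A}\\
u+1+zu^2X&=\bigl((u+1)(1+zu)+zb\bigr)\,\widetilde A.\notag
\end{align}
We multiply these two identities and divide by $X$, which is invertible in $\mathbb{Z}[u][[z]]$. The terms $2zu^3$ on both sides cancel, and we get
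\begin{equation}\label{eq:X}
z^2u^4X+\frac{u^2-1}{X}=z^2u^4+p_2u^2+p_1u+p_0,
\end{equation}
where
\begin{align*}
p_2&=1-z^2+z^2(a+b),\\
p_1&=z\,\bigl(a+b+z(a-b)-2\bigr),\\
p_0&=-1+z(a-b)+z^2ab.
\end{align*}

We first show that $p_1=0$ and that $X$ is even in $u$. Let $Y=X(z,-u)$. Subtracting from~\eqref{eq:X} its image under $u\mapsto-u$ gives
\begin{equation}\label{eq:odd}
(X-Y)\left(z^2u^4-\frac{u^2-1}{XY}\right)=2p_1u.
\end{equation}
By Hensel's lemma, the equation $u^2=1+z^2u^4XY$ has a solution $u=u_0(z)$ in $1+z\,\mathbb{Q}[[z]]$. Substituting it in~\eqref{eq:odd} yields $p_1=0$. The second factor in~\eqref{eq:odd} is a nonzero element of the integral domain $\mathbb{Z}[u][[z]]$, so $X=Y$. As $X$ is fixed by $(z,u)\mapsto(-z,-u)$, it is even in $z$ as well. From now on we view $X$ as a power series in $t=z^2$ whose coefficients are polynomials in $v=u^2$.

Next, let $c=(a+b)/2$. Since $a(z)=b(-z)$, this is a power series in $t$, with constant term $1$. The relation $p_1=0$ reads $z(a-b)=2-2c$, so that
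$$za=zc+1-c,\qquad zb=zc-1+c.$$
It follows that
\begin{equation}\label{eq:p}
p_2=1-t+2tc,\qquad p_0=-(1-t)\,c^2.
\end{equation}
Moreover, setting $u=0$ in~\eqref{eq:A}, we find
\begin{equation}\label{eq:A0}
A(z,0)=\frac1{1-za}=\frac1{(1-z)\,c}=\frac{1+z}{(1-t)\,c}.
\end{equation}

It remains to determine $c$, for which we use the quadratic method (see~\cite{BMJ}). Equation~\eqref{eq:X} has become
\begin{equation}\label{eq:Xv}
tv^2X+\frac{v-1}{X}=tv^2+p_2v+p_0,
\end{equation}
and its derivative with respect to $v$ is
\begin{equation}\label{eq:der}
\left(tv^2-\frac{v-1}{X^2}\right)\frac{\partial X}{\partial v}+2tvX+\frac1X=2tv+p_2.
\end{equation}
Let $V$ be the unique power series in $t$ satisfying $V=1+tV^2X(t,V)^2$, and set $K=V\,X(t,V)$. Then $K$ has constant term $1$, and $V=1+tK^2$. At $v=V$ the first term of~\eqref{eq:der} vanishes, so
$$p_2=2tK+\frac VK-2tV=\frac1K+3tK-2t-2t^2K^2.$$
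At $v=V$, both terms on the left of~\eqref{eq:Xv} are equal to $tVK$, so
$$p_0=2tVK-tV^2-V\left(2tK+\frac VK-2tV\right)=-\frac{(1-tK)\,V^2}{K}.$$
In view of~\eqref{eq:p}, these two identities say that $(W,C)=(K,c)$ satisfies \eqref{eq:E1} and~\eqref{eq:E2}. By uniqueness, $c=C$.

Finally, Theorem~\ref{thm:inv} gives $A(z,0)=\sum_n(-1)^{\binom n2}s_nz^n$. We have $(-1)^{\binom n2}=(-1)^m$ for both $n=2m$ and $n=2m+1$. Comparing with~\eqref{eq:A0}, we see that $s_{2m}$ and $s_{2m+1}$ are both equal to $(-1)^m$ times the coefficient of $t^m$ in $1/((1-t)C(t))$. This is the announced formula.
\end{proof}

Together with B\'ona's formula, this counts the even permutations.

\begin{corollary}\label{cor:even}
Let $E_n(\pi)$ be the number of even permutations in $\Av_n(\pi)$. For $\pi\in\{1342,1423,2314,3124\}$, we have
$$\sum_{n\geq0}E_n(\pi)\,z^n=\frac{16z}{1+20z-8z^2-(1-8z)^{3/2}}+\frac{1+z}{2\,(1+z^2)\,C(-z^2)}.$$
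For $\pi\in\{2431,3241,4132,4213\}$, the same formula holds with the second term replaced by $1/\bigl(2(1-z)\,C(z^2)\bigr)$. In both cases the series is algebraic.
\end{corollary}

\begin{proof}
We have $2E_n(\pi)=I_n(\pi;1)+I_n(\pi;-1)$. The first term is given by~\eqref{eq:bona}. By Section~\ref{subsec:patterns}, the second one is given by Theorem~\ref{thm:sign} for the first four patterns, and by~\eqref{eq:A0} for the other four.
\end{proof}

For $n=4,\dots,12$, the numbers $E_n(1342)$ are
$$11,\ 51,\ 257,\ 1371,\ 7742,\ 45622,\ 277826,\ 1737540,\ 11107377.$$
The values up to $n=10$ agree with those computed by Baxter and Jaggard~\cite[Section~5.1]{BJ}.

\end{document}
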